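\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bG}{{\mathbf G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}

\title[Groups close to central type]{On groups close to central type: a Landau theorem for twisted group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

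\begin{abstract}
A finite group $G$ is of central type if some twisted group algebra $\C^c[G]$ has a single simple module. Howlett and Isaacs proved that such a group is solvable.

We extend their theorem to any number $k$ of simple modules. The solvable radical of $G$ has index at most $\exp(C(\log k)^2\log\log 3k)$, and this is best possible up to the absolute constant $C$. We deduce that for given $k$ the ratios $d^2/|G|$, where $d$ is the dimension of a simple $\C^c[G]$-module, lie in a finite set. For the trivial cocycle this is Landau's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $[c]\in H^2(G,\C^*)$. The twisted group algebra $\C^c[G]$ is a product of matrix algebras $M_{d_1}(\C),\dots,M_{d_k}(\C)$. Here $k=k(G,c)$ is the number of conjugacy classes of {\em $c$-regular} elements, that is, of elements $g$ with $c(g,h)=c(h,g)$ for all $h\in C_G(g)$. When $k=1$ the class $[c]$ is called non-degenerate and $G$ is said to be of {\em central type}. These groups govern the classification of semisimple triangular Hopf algebras \cite{EG}.

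Two classical theorems describe groups with small $k$. If $[c]$ is trivial, then $|G|$ is bounded in terms of $k$, by Landau's theorem. If $k=1$, then $|G|$ is unbounded, but Howlett and Isaacs \cite{HI} proved that $G$ is solvable.

The second theorem has been extended in several ways. Higgs \cite{H} proved solvability for $k=2$, and the case $k=3$ is raised in \cite{MRS}. Navarro and Rizo \cite{NR} treat simple modules which are permuted transitively by automorphisms. Navarro, Sp\"ath and Tiep \cite{NST} and Sambale \cite{Sa} treat a single simple module in positive characteristic. Fan \cite[Lemma 2.5]{F} shows that $k\ge4$ if $G$ has a component.

It is natural to ask whether $k$ always bounds the index of the solvable radical $R(G)$. As far as we recall, this question is due to Jaikin-Zapirain \cite{JZ}. We know of no earlier bound for general $k$. Our main result answers the question with the correct order of growth.

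\begin{TheoremA}
There is an absolute constant $C$ such that for every finite group $G$ and every $[c]\in H^2(G,\C^*)$,
$$\log\,[G:R(G)]\le C(\log k)^2\log\log 3k,\qquad k=k(G,c).$$
The inequality remains true if $k$ is replaced by the number of $c$-regular classes of elements of odd order.
\end{TheoremA}

The case $k=1$ is the Howlett--Isaacs theorem, which we do not use. The symmetric groups show that only the value of $C$ can be improved. For trivial $[c]$, a bound of this shape was found by Pyber \cite{Py}, and Baumeister, Mar\'oti and Tong-Viet \cite[Theorem 2.1]{BMT} improved it to $O_\epsilon((\log k)^{3+\epsilon})$. Theorem A thus sharpens that case too. A qualitative bound for $p$-regular classes and trivial $[c]$ is given in \cite{MN}.

Theorem A leads to a twisted form of Landau's theorem.

\begin{TheoremB}
For every $k$ there is a positive integer $F(k)$ such that, whenever $k(G,c)\le k$, all the numbers $F(k)\,d_i^2/|G|$ are integers. In particular, only finitely many tuples $(d_1^2/|G|,\dots,d_k^2/|G|)$ occur for a given $k$.
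\end{TheoremB}

For trivial $[c]$ one of the $d_i$ equals $1$, so $|G|$ divides $F(k)$. Clifford theory translates both theorems into statements on ordinary characters.

\begin{CorollaryC}
Let $N\lhd\Gamma$ be finite groups, let $\theta\in\Irr(N)$ be $\Gamma$-invariant, and suppose that exactly $k$ irreducible characters $\chi$ of $\Gamma$ lie over $\theta$. Then $\Gamma/N$ has a solvable normal subgroup of index at most $\exp(C(\log k)^2\log\log 3k)$, and each such $\chi$ satisfies $\chi(1)^2\ge\theta(1)^2[\Gamma:N]/F(k)$.
\end{CorollaryC}

Our starting point is the work of Ben David and Ginosar \cite{BG}. If $[c]$ is trivial on an abelian normal subgroup $N$, then $G$ permutes the primitive idempotents of $\C[N]$ by affine maps, given by a $1$-cocycle. Non-degeneracy makes this action transitive. For general $k$ it has at most $k$ orbits, and we pass from $G$ to a point stabilizer. We show that the non-solvable part lost in this step is compensated, either by a large number of orbits or by the splitting of alternating chief factors into several smaller ones. The estimates fail for affine spaces of even order. We therefore work in characteristic $2$, where normal $2$-subgroups play no role. The proof depends on the classification of finite simple groups, and we do not compute $C$.

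Section \ref{pre} collects the background. In Section \ref{simple} we count orbits of almost simple groups, and in Section \ref{product} we treat products of such actions. Theorems A and B are proved in Sections \ref{radical} and \ref{degrees}. Section \ref{examples} contains examples, and Section \ref{modcat} an application to module categories.

\section{Preliminaries}\label{pre}

We write $x\ll y$ or $y\gg x$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\ll y\ll x$. The set of orbits of $G$ on $X$ is $X/G$.

\subsection{}
Let $K$ be an algebraically closed field and $c\in Z^2(G,K^*)$. We denote the number of simple $K^c[G]$-modules by $k(G,c)$ in every characteristic. See \cite{K} for the following facts.

Let $c$ be complex and $p$ a prime. The $p'$-part of $[c]$ is represented by a cocycle whose values are $p'$-roots of unity. It therefore defines a cocycle $c^{(p)}$ with values in $\overline{\F}_p^{\,*}$. A $p'$-element is regular for $c$ if and only if it is regular for $c^{(p)}$. Hence
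\begin{equation}\label{modular}
k(G,c^{(p)})=\#\{\text{$c$-regular classes of $p'$-elements}\}\le k(G,c).
\end{equation}

For any $K$, let $N\lhd G$ and let $X$ be the $G$-set of simple $K^c[N]$-modules. Clifford theory gives cocycles $c_x$ on the groups $G_x/N$ such that
\begin{equation}\label{clifford}
k(G,c)=\sum_{x\in X/G}k(G_x/N,c_x).
\end{equation}
A simple $K^{c_x}[G_x/N]$-module of dimension $d'$ corresponds to a simple $K^c[G]$-module of dimension $[G:G_x](\dim x)d'$. If $\dim x=1$, then $[c_x]$ inflates to the restriction of $[c]$ to $G_x$.

\subsection{}\label{affine}
Let $N$ be an abelian minimal normal subgroup of $G$, of exponent $p$. If $p$ is the characteristic of $K$, then $|X|=1$. Otherwise consider the alternating form $c(g,h)/c(h,g)$ on $N$. Its radical is normal in $G$, so $K^c[N]$ is either simple or commutative. In the first case $|X|=1$ again. In the second, $X$ is an affine space over the irreducible $\F_pG$-module $V=\Hom(N,K^*)$, and $G$ acts by affine maps (compare \cite[\S3.3]{BG}).

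An affine action with linear part $V$ is determined by a class in $H^1(G,V)$, which vanishes exactly when there is a fixed point. In particular, every $p'$-subgroup fixes a point. We shall also use the following consequence of the K\"unneth formula. If $W$ is a semisimple $\F_p[H_1\times H_2]$-module, then
\begin{equation}\label{kunneth}
W^{H_1}=W^{H_2}=0\quad\Longrightarrow\quad H^1(H_1\times H_2,W)=0.
\end{equation}

Suppose that $G$ has a unique minimal normal subgroup $S_1\times\dots\times S_n$, with $S_i$ non-abelian simple. A {\em product action} of $G$ is an action on a set $X_1\times\dots\times X_n$ which is induced by an action on $\bigsqcup X_i$. We require that $G$ permutes the $X_i$ as it permutes the $S_i$, and that $C_G(S_i)$ acts trivially on $X_i$. The action of the almost simple group $N_G(S_1)/C_G(S_1)$ on $X_1$ is the {\em local action}. The next lemma is a form of a well known reduction for $H^1$ (compare \cite{AsG}).

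\begin{lemma}\label{structure}
Let $G$ act without a fixed point on an affine space $X$ over a faithful irreducible $\F_pG$-module $V$. Then this is a product action. The local action is affine with irreducible linear part, and $S_1$ has no fixed point on $X_1$.
\end{lemma}

\begin{proof}
Let $1\ne M\lhd G$. Then $V^M=0$, so a fixed point of $M$ would be unique, and hence fixed by $G$. Thus $H^1(M,V)\neq0$, and $M$ is neither a $p$-group nor a $p'$-group. It follows that the socle $E$ of $G$ is a product $S_1\times\dots\times S_n$ of non-abelian simple groups.

Let $V_i$ be the sum of the irreducible $E$-submodules of $V$ on which $S_i$ is the only factor acting non-trivially. By (\ref{kunneth}) some $V_i$ is non-zero, so $V=\bigoplus V_i$. All $V_i$ are non-zero since $V$ is faithful, and $G$ permutes them transitively since $V$ is irreducible. Hence $E$ is minimal normal and $V_i$ is irreducible under $N_G(S_i)$.

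Put $X_i=X/\bigoplus_{j\ne i}V_j$, so that $X=\prod X_i$. For $j\ne i$ the perfect group $S_j$ acts on $X_i$ by translations, hence trivially. As $E$ has no fixed point, $S_i$ has none on $X_i$. Applying (\ref{kunneth}) to $S_i\times C_G(S_i)$, we see that $C_G(S_i)$ fixes a non-zero vector of $V_i$, and so all of $V_i$. It then acts on $X_i$ by translations in $V_i^{S_i}=0$.
\end{proof}

\subsection{}
For $y\ge0$ put $\varphi(y)=\sqrt{y/\log(y+3)}$. This function is increasing and subadditive. For integers $n\ge 1$ it satisfies $\varphi(ny)\le\sqrt n\,\varphi(y)$ and $\varphi(n\log n)\le\sqrt n$. For a non-abelian simple group $S$ let
$$z=z(S)=\bigl(1+\varphi(\log|\Aut S|)\bigr)^2 .$$
Then
\begin{equation}\label{size}
\varphi(\log|G|)\le\sqrt{nz}\qquad\text{for every }G\le\Aut(S)\wr\Sym_n .
\end{equation}

We use the known orders of the simple groups, of their outer automorphism groups and of their Schur multipliers \cite[\S5.1]{KL}. The group $\Out S$ is solvable and $|\Out S|\ll\log|S|\ll z^2$. We have $z(\Alt_u)\asymp u$. If $S$ is of Lie type over $\F_q$ and the ambient algebraic group has rank $r$, then
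\begin{equation}\label{lie}
\sqrt z\ll r\log q,\qquad |\Out S|\ll r\log q .
\end{equation}

Finally, for any finite group $G$ let
$$\nu(G)=\sum\log|S|,\qquad \alpha(G)=\sum\sqrt t .$$
The first sum runs over the non-abelian factors $S$ of a composition series. The second runs over those factors of a {\em chief} series which are isomorphic to some $\Alt_t$, $t\ge5$. Thus a chief factor $\Alt_t^{\,s}$ with $s>1$ contributes nothing to $\alpha$.

\section{Orbits of Almost Simple Groups}\label{simple}

In this section $S$ is a non-abelian simple group, $z=z(S)$ and $S\le A\le\Aut S$.

\subsection{}
We begin with the action on simple modules.

\begin{proposition}\label{twisted}
Let $[c]\in H^2(S,\overline{\F}_2^{\,*})$ be $A$-invariant, and let $m$ be the number of $A$-orbits on the simple $\overline{\F}_2^{\,c}[S]$-modules. Then $m\ge2$ and $\log m\gg\sqrt z$.
\end{proposition}

\begin{proof}
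Let $\hat S$ be the perfect central extension of $S$ by the odd part $Z$ of its multiplier. The modules in question are the simple $\hat S$-modules over an $A$-invariant character $\lambda$ of $Z$.

For a sign $\epsilon$ and an odd prime $j$, a Singer subgroup of $\SL_j^\epsilon(q)$ contains a cyclic group of order
$$h=\frac{q^j-\epsilon}{(q-\epsilon)\gcd(j,q-\epsilon)}\ge\frac{q^{j-1}}{2j},$$
and $h$ is prime to $2(q-\epsilon)$. We use this subgroup inside $\SL^\epsilon_n(q)$, $n\ge3$, with $n/2<j\le n$, and inside the simply connected group of type $E_6^\epsilon(q)$ with $j=3$.

There is an odd prime $p$ which divides $|S|$ but not $|Z|$. If $Z$ is a $3$-group, this follows from Burnside's $p^aq^b$ theorem. Otherwise $S=\PSL_n^\epsilon(q)$ with $n\ge5$ and $q\ge4$, and we take $p\mid h$. (Such a prime is used similarly in \cite[Lemma 2.5]{F}.)

The irreducible Brauer characters over $\lambda$ form a basis, permuted by $A$, of a space of functions on the elements of odd order in $\hat S$. It consists of the class functions $\psi$ with $\psi(yg)=\lambda(y)\psi(g)$ for $y\in Z$. So $m$ is the dimension of the subspace of $A$-invariant functions. One such function is supported on $Z$, and another on the elements $yg$ with $g$ of order $p$. Hence $m\ge2$.

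For the second claim we may now assume that $|S|$ is large. Clearly $m\ge k(S,c)/|\Out S|$. If $S=\Alt_u$, then $Z=1$ and $k(S,c)$ is at least the number of partitions of $u$ into odd parts, so $\log m\gg\sqrt u$.

Let $S$ be of Lie type. By (\ref{lie}) it suffices to show that $\log k(S,c)\gg r\log q$. If $Z=1$, then $k(S,c)>q^r/(17r^2)$ by \cite[Theorem 1.4]{HM}, with $\sqrt q$ in place of $q$ for the Suzuki and Ree groups. Otherwise $S$ is $\PSL_n^\epsilon(q)$ with $n\ge 3$, or $E_6^\epsilon(q)$, and $|Z|$ divides $q-\epsilon$. The elements of the above cyclic group have odd order prime to $|Z|$, so they are $c$-regular. This cyclic group has a faithful eigencharacter on the module of dimension $D=n$, respectively $D=27$. Comparing eigenvalues, we see that a conjugacy class meets it in at most $D$ elements. Thus $k(S,c)\ge h/D$, which is enough.
\end{proof}

\subsection{}
We turn to affine actions, first in the defining characteristic.

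\begin{lemma}\label{defining}
Let $S$ be a sufficiently large simple group of Lie type over $\F_q$, where $q=p^f$ is odd. Let $S$ act on an affine space $X$ over an irreducible $\F_pS$-module $V$ with $H^1(S,V)\ne0$. Then $\log|X/S|\gg r\log q$.
\end{lemma}

\begin{proof}
Write $S=\bG^\sigma/Z(\bG^\sigma)$ with $\bG$ simply connected. Let $d$ be the least dimension of a non-trivial irreducible $\bG$-module. Then $|S|\le q^{\dim\bG}\le q^{d^2-1}$.

Let $\End_S(V)=\F_{p^e}$ and $W=V\otimes_{\F_{p^e}}\overline{\F}_p$, so that $H^1(\bG^\sigma,W)\ne0$. By Steinberg's theorems \cite{St},
$$W=\bigotimes_{i\in J}L_i^{(i)},\qquad\emptyset\ne J\subseteq\{0,\dots,f-1\}.$$
Here the $L_i$ are non-trivial $p$-restricted irreducible $\bG$-modules, and $(i)$ denotes the $i$-th Frobenius twist. Since $W^{(e)}\cong W$ as $S$-modules, $J+e\equiv J\pmod f$. Hence $g=f/\gcd(e,f)$ divides $|J|$, and
\begin{equation}\label{Vsize}
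p^e\ge q^{1/g},\qquad |V|\ge q^{(\dim W)/g},\qquad\dim W\ge d^{|J|}.
\end{equation}

Let $w_0$ be the multiplicity of the zero weight in $W$. A $p'$-element of $S$ fixes a point of $X$, and hence at least $p^{ew_0}$ points. The proportion of $p'$-elements in $S$ is $\gg1/r$ by \cite{BPS}. The orbit counting lemma gives
\begin{equation}\label{zero}
|X/S|\gg q^{w_0/g}/r .
\end{equation}

{\em Case 1: $r$ exceeds a large absolute constant.}
Then $S$ is a quotient of a classical group $H$ (that is, $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$) with natural module $M$ of dimension $d$. We may assume that $|V|<|S|^2$. By (\ref{Vsize}), $|J|\le2$ and $\dim W<4d^2$.

By \cite[Theorem 5.1]{L}, for $r>11$ a non-trivial restricted irreducible module of dimension at most $r^3/8$ is, up to duality, either $M$ or the non-trivial composition factor of $\Lambda^2M$, of $S^2M$ or (in type $A$) of $M\otimes M^*$. If $W$ is a twist of this factor of $M\otimes M^*$ in type $A$, or of $\Lambda^2M$ or $S^2M$ in another type, then $w_0\ge r-2$ and (\ref{zero}) applies. Up to duality and twist the remaining possibilities are:
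\begin{enumerate}
\item $W=M$;
\item $\bG$ has type $A$, and $W=\Lambda^2M$ or $S^2M$;
\item $W=M\otimes M^{(i)}$ or $M^*\otimes M^{(i)}$, with $0<i<f$.
\end{enumerate}
If $H$ is orthogonal in (3), then $|V|\ge q^{d^2/2}\ge q^{d/2}|S|$ and we are done. We exclude all other cases by showing that $H^1(H,W)=0$.

We use a criterion in the spirit of \cite{AG}. Let $T$ be a $p'$-subgroup of $H$ with subgroups $T_I$ such that $W^{T_I}=0$ and the groups $C_H(T_I)$ generate $H$. Then $H^1(H,W)=0$. Indeed, on an affine space over $W$, a fixed point of $T$ is the only fixed point of $T_I$, and is therefore fixed by $C_H(T_I)$.

If $H$ is symplectic, let $T$ be a split maximal torus and let the $T_I$ be the kernels of the short roots. The short root subgroups generate $H$ because $p$ is odd.

Otherwise let $T$ be the diagonal subgroup of $H$ for a suitable basis. In the unitary case we take an orthonormal basis. In the orthogonal case we take an orthogonal basis in which each square class of norms occurs more than $12$ times. The entries $t_a$ of an element of $T$ lie in a cyclic group of order $q-1$, $q+1$ or $2$, and any $12$ of them can be prescribed. For a set $I$ of $10$ indices, let $T_I$ consist of the elements which are constant on $I$. It centralizes the classical subgroup supported on $I$, and these subgroups generate $H$.

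In the three cases the eigencharacters of $T$ on $W$ have the form $t_a^{\pm1}$, $t_at_b$ and $t_a^{\pm1}t_b^{\pm p^i}$, where $a=b$ is allowed. Since $0<p^i\pm1<q-1$ in (3), they are all non-trivial on every $T_I$, unless $H=\SL_d(3)$ in (2).

In that last case let $Q\rtimes L$ be the stabilizer of a non-zero vector $v$ of $\F_3^d$. It contains a Sylow $3$-subgroup of $H$. Here $L=\SL_{d-1}(3)$, and $\Hom(Q,\overline{\F}_3)\cong M'$, where $M'=M/\langle v\rangle$. The $L$-module $W^Q$ is trivial or $M'$, so $H^1(L,W^Q)=0$ by perfectness and case (1). Every $L$-composition factor of $H^1(Q,W)$ occurs in $M'^{\otimes j}$ for some $j\in\{1,2,3\}$. None of these is trivial: for odd $j$ the diagonal subgroup fixes no non-zero vector, and for $j=2$ the factors are $\Lambda^2M'$ and $S^2M'$. The inflation-restriction sequence gives $H^1(QL,W)=0$, and so $H^1(H,W)=0$.

{\em Case 2: $r$ is bounded and $q$ is large.}
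We may assume that $|V|<q|S|$. Then $d^{|J|/g}\le d^{|J|}/g\le(\dim W)/g<d^2$. So $|J|=g$, and both $g$ and $\dim W$ are bounded. By (\ref{zero}) it suffices to show that $w_0>0$.

For $p$ odd, a restricted irreducible module has the same weights as the corresponding Weyl module, except possibly in type $G_2$ with $p=3$ \cite{Pr}. In the excepted case the restricted irreducible modules are tensor products of modules of dimensions $7$ and $27$, which have a zero weight. So it is enough to show that every $L_i$ has a weight in the root lattice. This is automatic in type $G_2$. We may thus assume that $\sigma$ acts on the weight lattice $\mathcal X$ as $q\tau$, with $\tau$ an isometry.

Put $q_0=q^{1/g}$. After a twist, $J=\{0,f/g,\dots,(g-1)f/g\}$. As in \cite{CPS}, we restrict to a Borel subgroup $UT$ of $\bG^\sigma$. Since $H^1(UT,W)\ne0$, some weight of $W$ is an eigencharacter of $T$ on $(U/\Phi(U))\otimes\overline{\F}_p$. Such an eigencharacter has the form $p^a\beta$, with $\beta$ a root and $0\le a<f$. Thus
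$$\sum_{i=0}^{g-1}q_0^i\lambda_i-p^a\beta=(q\tau-1)\xi ,$$
where $\lambda_i$ is a weight of $L_{if/g}$ and $\xi\in\mathcal X$. The $\lambda_i$ have bounded length, being weights of restricted modules of bounded dimension. Hence $\xi$ has bounded length as well.

Rewrite the equation as $p^a\beta=\sum_{i=0}^gq_0^i\gamma_i$, where $\gamma_0=\lambda_0+\xi$, $\gamma_g=-\tau\xi$, and $\gamma_i=\lambda_i$ otherwise. Let $j$ be maximal with $\gamma_j\ne0$. As $q_0$ is large, $p^a\gg q_0^j$. The sum $\sum_{i<j}q_0^i\gamma_i$ lies in $\min(p^a,q_0^j)\mathcal X$ and has length $\ll q_0^{j-1}$. It therefore vanishes, and then so does each of its terms. Hence $p^a\beta=q_0^j\gamma_j$.

Now $\beta\notin p\mathcal X$, because $\langle\beta,\beta^\vee\rangle=2$ and $p$ is odd. So $q_0^j$ divides $p^a$. This forces $j<g$, and thus $\xi=0$. Every $\lambda_i=\gamma_i$ is then an integral multiple of $\beta$, as required.
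\end{proof}

\subsection{}
Call an action of $A$ {\em exceptional} if $S=\Alt_u$ with $u\ge100$, and there is an odd prime $p$ with the following property. For every positive $j<u/2$ prime to $p$, some point has stabilizer $(\Sym_j\times\Sym_{u-j})\cap S$ in $S$. These stabilizers have distinct orders, so an exceptional action has at least $u/4$ orbits.

\begin{proposition}\label{affineorbits}
Let $p$ be odd, and let $A$ act with $m$ orbits on an affine space $X$ over an irreducible $\F_pA$-module $V$. Suppose that $S$ has no fixed point. Then $m\ge2$, and either $\log m\gg\sqrt z$ or the action is exceptional.
\end{proposition}

\begin{proof}
The perfect group $S$ acts faithfully on $V$. Let $|V|=p^d$, so that $d\ge2$.

Suppose that $m=1$. Then a Sylow $p$-subgroup of $A$ is transitive on $X$. It is not cyclic, since an element of order $p^d$ in $\GL_{d+1}(p)$ requires $p^{d-1}<d+1$. The orbits of $S$ have a common length $p^a>1$. By Guralnick's classification of subgroups of prime power index \cite{G}, the pair $(S,p^a)$ is one of
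\begin{gather*}
(\Alt_u,u),\quad(\PSL_n(q),(q^n-1)/(q-1)),\quad(\PSL_2(11),11),\\
(M_{11},11),\quad(M_{23},23),\quad(\PSU_4(2),27).
\end{gather*}
In the second case write $q=s^f$ with $s$ prime. Unless $S=\PSL_2(8)$, Zsigmondy's theorem shows that $p$ is a primitive prime divisor of $s^{nf}-1$. Then $p>nf$, and $\Aut S$ has cyclic Sylow $p$-subgroups. They are also cyclic for $\Alt_5$, $\Alt_7$, $\PSL_2(11)$, $M_{11}$ and $M_{23}$.

In the remaining cases we use that $p^d$ divides $|\Aut S|$. For $\PSL_2(8)$ this gives $d\le3$, but $7\nmid|\GL_3(3)|$. For $\PSU_4(2)$ it gives $d\le4$, but $S$ contains an elementary abelian group of order $16$ and $\SL_4(3)$ does not. For $\Alt_u$ with $u\ge9$ it gives $d<u/2$, whereas $d\ge u-2$ by \cite[Proposition 5.3.7]{KL}. Hence $m\ge2$.

We may now assume that $|S|$ is large and that $|V|<|\Aut S|^2$. Since $V$ is semisimple for $S$, it has an irreducible $S$-quotient $V_0$ such that $S$ has no fixed point on the corresponding quotient $X_0$ of $X$. We have $m\ge|X_0/S|/|\Out S|$.

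Let $S$ be of Lie type. If its characteristic is not $p$, the bounds of \cite{LS} show that $\dim V/\log|S|$ tends to infinity with $|S|$, contrary to our assumption. If its characteristic is $p$, we apply Lemma \ref{defining} and (\ref{lie}).

Let $S=\Alt_u$. For large $u$, an irreducible $\Sym_u$-module of dimension less than $u^2/3$ is, up to the sign character, trivial or the non-trivial composition factor $D$ of $\F_p^u$ \cite{J}. Hence $V_0=D$. Since $D$ extends to $\Sym_u$, also $V=D$ as an $S$-module.

Let $D_0\subset\F_p^u$ consist of the vectors with coordinate sum $0$. We have $H^1(S,\F_p^u)=0$ by Shapiro's lemma, and $H^1(S,\F_p)=H^2(S,\F_p)=0$. The long exact sequences give $H^1(S,D)\cong H^1(S,D_0)\cong\F_p/u\F_p$. So $p\mid u$, and all affine spaces over $D$ without a fixed point are isomorphic as $S$-sets. One of them is the set of vectors with coordinate sum $1$, modulo constant vectors. In it, $j^{-1}$ times the characteristic vector of a $j$-set has stabilizer $(\Sym_j\times\Sym_{u-j})\cap S$. Thus the action is exceptional.
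\end{proof}

Fix $\kappa>0$ such that the estimates in Propositions \ref{twisted} and \ref{affineorbits} read $\log m\ge\kappa\sqrt z$. Call an action of $A$ with $m$ orbits {\em admissible} if it satisfies this inequality or is exceptional. There is an absolute constant $0<\kappa'\le1$ such that every admissible action satisfies
\begin{equation}\label{colours}
m-1\ge\kappa'z .
\end{equation}

\section{Product Actions}\label{product}

\subsection{}
We need two lemmas on permutation groups.

\begin{lemma}\label{colourings}
Let $P\le\Sym_n$ have no alternating composition factor of degree greater than $t\ge5$, and let $m\ge2$. The number $o$ of $P$-orbits on $\{1,\dots,m\}^n$ satisfies $\log o\gg n\min(1,(m-1)/t)$.
\end{lemma}

\begin{proof}
For $m=2$ this is the theorem of Babai and Pyber \cite{BP}. In general, $o$ is the number of orbits of $\Sym_{m-1}\wr P$ on the subsets of a set of size $(m-1)n$. Apply the case $m=2$ to this group, with $\max(t,m-1)$ in place of $t$.
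\end{proof}

\begin{lemma}\label{giant}
Let $P$ be transitive of degree $n$. Then $\alpha(P)\ll\sqrt n$. Suppose further that $\Alt_t$ is a composition factor of $P$, and that $t/\sqrt n$ exceeds a suitable absolute constant. Then:
\begin{enumerate}
\item $\alpha(P)\le\sqrt t+O(\sqrt{n/t})$.
\item $P$ preserves a system of $st$ blocks of size $b$, where $n=bst$. The group induced on the blocks has a normal subgroup $\Alt_t^{\,s}$, whose factors act naturally on $s$ disjoint sets of $t$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be primitive of degree $d$. By \cite{C} (see also \cite[Theorem 1.1]{M}), either $\log|L|\ll(\log d)^2$, or $\Alt_v^{\,w}\le L\le\Sym_v\wr\Sym_w$ with $d=\binom vi^w$ for some $1\le i\le v/2$. In both cases the sum of $\sqrt u$ over the composition factors $\Alt_u$ of $L$ is $\ll\sqrt d$. Moreover, if $\Alt_t$ is a composition factor and $t/\sqrt d$ is large, then $d=t$ and $L\ge\Alt_t$.

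Take an unrefinable chain of block systems $\Omega_0,\dots,\Omega_l$, from the singletons to the whole set. Let $L_j$ be the primitive group, of degree $d_j$, which the stabilizer of a block of $\Omega_j$ induces on its subblocks in $\Omega_{j-1}$. Then $n=\prod d_j$. Let $B_j$ be the kernel of $P$ on $\Omega_j$. The group $B_j/B_{j-1}$ is a subdirect power of a normal subgroup $R_j$ of $L_j$. The kernels $N_1,N_2,\dots$ of its projections are conjugate under $P$ and intersect trivially.

Let $E/E_0$ be a non-abelian chief factor of $P$ inside $B_j/B_{j-1}$. If $E\cap N_1$ covered it, so would every $E\cap N_i$. Then their iterated commutator, which is trivial, would cover it too. Hence $E\cap N_1\le E_0$, and $E/E_0$ survives in the image of the chief series in $R_j$.

Thus the contribution of $B_j/B_{j-1}$ to $\alpha(P)$ is at most the sum of $\sqrt u$ over the composition factors $\Alt_u$ of $L_j$. For integers $d_j\ge2$ we have $\sum\sqrt{d_j}\le4\sum(\sqrt{d_j}-1)\le4\sqrt{\prod d_j}$. So $\alpha(P)\ll\sqrt n$.

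Under the further hypothesis, $\Alt_t$ is a composition factor of some $R_j$. Then $d_j=t$ and $R_j\ge\Alt_t$, and the same estimate for the other levels gives (1). The last term of the derived series of $B_j/B_{j-1}$ is a subdirect power of $\Alt_t$. It is therefore a direct product $\Alt_t^{\,s}$ of diagonal subgroups with disjoint supports. Since $t>6$, each of these acts in the same way on all its non-trivial orbits. Merging those blocks of $\Omega_{j-1}$ which have the same stabilizer in $\Alt_t^{\,s}$ gives (2).
\end{proof}

\subsection{}
Consider a product action of $G$ on $X=X_1\times\dots\times X_n$. Let $S\cong S_i$ and $z=z(S)$. Let $P$ be the image of $G$ in $\Sym_n$, and $P_x$ the image of the stabilizer $G_x$. Since $\Out S$ is solvable, $\alpha(G)=\alpha(P)$, unless $n=1$ and $S=\Alt_u$, when $\alpha(G)=\sqrt u$. By Lemma \ref{giant} there is an absolute constant $C_1$ with
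\begin{equation}\label{alphabound}
\alpha(G)\le C_1\sqrt{nz}.
\end{equation}
The following alternative is the main step in the proof of Theorem A.

\begin{proposition}\label{alternative}
There is an absolute constant $\eta>0$ such that every product action with admissible local action satisfies one of the following.
\begin{enumerate}
\item $\log|X/G|\ge\eta\sqrt{nz}$.
\item $\alpha(P_x)\ge\alpha(G)+\eta\sqrt{nz}$ for some $x\in X$.
\item The local action is exceptional, and $\alpha(G_x)\ge\alpha(G)+\eta\sqrt{nz}$ for some $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the number of local orbits. It is also the number of $G$-orbits on $\bigsqcup X_i$, so $X$ maps equivariantly onto $\{1,\dots,m\}^n$. Let $t$ be the largest degree of a non-abelian alternating composition factor of $P$, with $t=5$ if there is none. We fix a small absolute constant $0<\theta\le1$ and a large one $\Lambda$.

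{\em Case 1: $n\le\theta z$.}
Suppose first that $\log m\ge\kappa\sqrt z$. We have $|X/G|\ge\max(2,(m/n)^n)$. This gives (1) if $z$ is bounded. It also gives (1) if $z$ is large, since then $\log(m/n)\ge\kappa\sqrt z/2$.

Suppose next that the local action is exceptional, with $S=\Alt_u$. As $z\asymp u$ and $\theta$ is small, $n\le u/7$ and $\alpha(G)\le1.1\sqrt u$. Choose distinct integers $j_1,\dots,j_n$ in $[u/4,u/2)$, all prime to $p$. Let $x_i\in X_i$ have stabilizer $(\Sym_{j_i}\times\Sym_{u-j_i})\cap S_i$ in $S_i$, and put $x=(x_i)$. These stabilizers have distinct orders, so each is normal in $G_x$. Hence all the groups $\Alt_{j_i}$ and $\Alt_{u-j_i}$ are normal in $G_x$, and
$$\alpha(G_x)\ge\sum_i\bigl(\sqrt{j_i}+\sqrt{u-j_i}\bigr)\ge1.3\,n\sqrt u\ge\alpha(G)+0.2\,n\sqrt u .$$
This gives (3).

{\em Case 2: $n>\theta z$ and $t\le\Lambda\sqrt{nz}$.}
By Lemma \ref{colourings} and (\ref{colours}),
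$$\log|X/G|\gg\min(n,\kappa'nz/t)\ge\min(\sqrt\theta,\kappa'/\Lambda)\sqrt{nz},$$
which gives (1).

{\em Case 3: $t>\Lambda\sqrt{nz}$.}
Lemma \ref{giant} applies. We call its $s$ sets of $t$ blocks the {\em rows}. Since $n=bst$ and $\Lambda$ is large,
\begin{equation}\label{tlarge}
t>\Lambda^2bsz,\qquad\alpha(G)=\alpha(P)\le1.01\sqrt t .
\end{equation}

For a block $\Delta$ let $Y_\Delta=\prod_{i\in\Delta}X_i/S_i$, and let $H$ be the permutation group induced by $G$ on $Y=\bigsqcup_\Delta Y_\Delta$. We call the $Y_\Delta$ {\em fibres} and the $H$-orbits on $Y$ {\em colours}. Every colour occurs in every fibre. The number of colours is at least $\binom{b+m-1}{b}\ge1+b(m-1)$. By (\ref{colours}) we can select $l=1+\lceil\kappa'bz\rceil$ of them. Note that $2\le l\le3bz$.

{\em Step 1. Every $3$-cycle of blocks within a row is induced by an element of order $3$ in $H$ which is trivial on all other fibres.}
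The stabilizer of $\Delta$ induces on $Y_\Delta$ a group of order dividing $b!\,|\Out S|^b$. By (\ref{tlarge}), $b<t/4$ and $|\Out S|<(t/4)^2$. So at most one prime greater than $t/4$ divides this order. As $t$ is large, there is a prime $\pi\in(t/4,t/2)$ which does not divide it.

Take two $\pi$-cycles in a row whose supports share exactly one block $\Delta_0$. Lift them to $\pi$-elements $g,h\in H$. By the choice of $\pi$, each of $g,h$ is trivial on every fibre which it stabilizes. Hence $ghg^{-1}h^{-1}$ is the product of the $3$-cycles $(y,gy,hy)$, $y\in Y_{\Delta_0}$. (This is Bochert's commutator argument.) Conjugation by lifts of elements of $\Alt_t$ gives all $3$-cycles in the row.

{\em Step 2. Let $\Gamma$ be a set of $2v+1$ blocks in a row, and fix a colour. There are points $y_\Delta\in Y_\Delta$ of this colour, for $\Delta\in\Gamma$, and a subgroup of $H$ which permutes these points, induces $\Alt(\Gamma)$, and is trivial on all other fibres.}
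Write $\Gamma=\{\Delta_0,\dots,\Delta_{2v}\}$, and choose $y\in Y_{\Delta_0}$ of the given colour. Let $g_i$ be a lift of $(\Delta_0,\Delta_{2i-1},\Delta_{2i})$ as in Step 1. The points $y$, $g_iy$, $g_i^2y$ and the group $\langle g_1,\dots,g_v\rangle$ have the required properties.

{\em Step 3. The choice of $x$.}
Partition each row into $l$ parts, one for each selected colour. In the $i$-th row let the first part have size $\lfloor t/l\rfloor-i$, and let the others have size at least $\lfloor t/l\rfloor$. In each part choose a subset $\Gamma$ of odd size which omits at most one block. By (\ref{tlarge}),
$$|\Gamma|\ge t/l-s-2\ge0.98\,t/l .$$
Apply Step 2 to $\Gamma$ and the colour of the part. Over an omitted block take any point of that colour. This defines a point $(y_\Delta)$ of $\prod_iX_i/S_i$, which we lift to $x\in X$.

An element of $G$ which fixes $(y_\Delta)$ can be multiplied by an element of $\prod S_i$ so as to fix $x$. Thus the group induced by $P_x$ on the blocks contains every $\Alt(\Gamma)$. This group permutes the rows and preserves the colours. The first parts have distinct sizes, so it stabilizes every row and hence every part. The normal closure of $\Alt(\Gamma)$ in it is then $\Alt(\Gamma)$ or the alternating group of the whole part. We obtain $sl$ simple normal subgroups with disjoint supports, and so
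$$\alpha(P_x)\ge sl\sqrt{0.98\,t/l}\ge0.98\,s\sqrt{lt}.$$
Since $s\sqrt l\ge\sqrt2$, (\ref{tlarge}) gives $\alpha(G)\le0.72\,s\sqrt{lt}$. Therefore
$$\alpha(P_x)-\alpha(G)\ge\tfrac14\sqrt{slt}\ge\tfrac14\sqrt{\kappa'nz},$$
which gives (2).
\end{proof}

\section{The Index of the Solvable Radical}\label{radical}

With $\eta$ as in Proposition \ref{alternative} and $C_1$ as in (\ref{alphabound}), put
$$\mu(G)=\alpha(G)+\eta\,\varphi(\nu(G)),\qquad\delta=\eta/(C_1+\eta).$$

\begin{theorem}\label{potential}
Let $K=\overline{\F}_2$. Then $\log k(G,c)\ge\delta\mu(G)$ for every finite group $G$ and every $c\in Z^2(G,K^*)$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Let $N$ be a minimal normal subgroup and $X$ the set of simple $K^c[N]$-modules. By (\ref{clifford}) and induction,
\begin{equation}\label{induction}
k(G,c)\ge\sum_{x\in X/G}\exp\bigl(\delta\mu(G_x/N)\bigr).
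\end{equation}
In particular, we are done if $\mu(G_x/N)\ge\mu(G)$ for some $x$.

If $N$ is abelian, let $D\ge N$ be the kernel of the action on $X$. Otherwise let $D=C_G(N)$. An element centralizing a perfect subgroup $E$ acts on $K^c[E]$ through $\Hom(E,K^*)=1$. So $D$ acts trivially on $X$ in both cases. Put $\bar G=G/D$.

The groups $D$ and $DN/N$ have the same non-abelian composition factors. A non-abelian simple chief factor of $G$ inside $D$ remains a chief factor of $G_x/N$. Hence for every $x\in X$,
\begin{equation}\label{loss}
\begin{split}
\alpha(G_x/N)&\ge\alpha(G)-\alpha(\bar G)+\alpha(G_x/DN),\\
\nu(G_x/N)&=\nu(G)-\nu(\bar G)+\nu(G_x/DN).
\end{split}
\end{equation}

Suppose that $N$ is abelian. If $G$ fixes a point of $X$ we are done, since $\mu(G/N)=\mu(G)$. Otherwise, by \S\ref{affine}, $N$ has odd exponent $p$ and $X$ is an affine space over an irreducible $\F_pG$-module $V$. If $\bar G$ contains a non-trivial translation, it contains all of them, and $\bar G=V\rtimes\bar G_x$. Then (\ref{loss}) gives $\mu(G_x/N)\ge\mu(G)$. So we may assume that $\bar G$ is faithful on $V$. By Lemma \ref{structure} and Proposition \ref{affineorbits}, $\bar G$ acts on $X$ by a product action with admissible local action.

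Suppose that $N=S_1\times\dots\times S_n$ is non-abelian. The subalgebras $K^c[S_i]$ commute, so $X=\prod X_i$, where $X_i$ is the set of simple $K^c[S_i]$-modules. This is again a product action of $\bar G$. By Proposition \ref{twisted} its local action is admissible. It is not exceptional, because $S_1$ acts trivially on $X_1$.

In both cases put $\rho=\sqrt{nz}$. By (\ref{size}), (\ref{loss}) and the subadditivity of $\varphi$,
\begin{equation}\label{muloss}
\mu(G_x/N)\ge\mu(G)-\alpha(\bar G)-\eta\rho+\alpha(G_x/DN).
\end{equation}
Apply Proposition \ref{alternative} to $\bar G$. The group $G_x/DN$ maps onto $P_x$, and it equals $\bar G_x$ if $N$ is abelian. So in cases (2) and (3) we get $\mu(G_x/N)\ge\mu(G)$ for some $x$. In case (1), we combine (\ref{induction}), (\ref{muloss}) and (\ref{alphabound}) to obtain
\[\log k(G,c)\ge\eta\rho+\delta\bigl(\mu(G)-(C_1+\eta)\rho\bigr)=\delta\mu(G).\qedhere\]
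\end{proof}

It remains to pass from $\nu(G)$ to the index of $R(G)$, which is standard.

\begin{lemma}\label{index}
$\log\,[G:R(G)]\le4\nu(G)$.
\end{lemma}

\begin{proof}
Every finite group has a solvable subgroup whose order is at least the product of the orders of its abelian composition factors. To see this, factor out a minimal normal subgroup $N$, and let $H/N$ be such a subgroup of the quotient. If $N$ is abelian, take $H$. Otherwise take a minimal supplement to $N$ in $H$. It meets $N$ inside its own Frattini subgroup, and so is solvable.

We may assume that $R(G)=1$. Let $S_1\times\dots\times S_n$ be the socle, and let $B$ be the kernel of the action on its factors. Then $|B|\le\prod|\Aut S_i|\le\prod|S_i|^2$. A solvable subgroup of $\Sym_n$ has order at most $24^{(n-1)/3}$ \cite{D}. By the first paragraph, $\log\,[G:B]\le\nu(G)+n\log3\le2\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
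Let $\ell\le k$ be the number of $c$-regular classes of odd order. By (\ref{modular}) and Theorem \ref{potential},
$$\nu(G)/\log(\nu(G)+3)\ll(\log\ell)^2 .$$
If $\ell=1$, then $\nu(G)=0$. Otherwise we get $\nu(G)\ll(\log\ell)^4$, so that $\log(\nu(G)+3)\ll\log\log3\ell$. Thus $\nu(G)\ll(\log\ell)^2\log\log3\ell$, and Lemma \ref{index} completes the proof.
\end{proof}

\section{The Dimensions of the Simple Modules}\label{degrees}

We use two elementary inequalities, valid in any characteristic. First, for $H\le G$,
\begin{equation}\label{subgroup}
k(H,c)\le[G:H]\,k(G,c).
\end{equation}
Indeed, a simple $H$-module $W$ embeds in a simple quotient $L$ of its induced module. Since $\dim W\ge\dim L/[G:H]$, each $L$ arises from at most $[G:H]$ modules $W$. Second, if $H\lhd G$ and $G/H$ is cyclic of order invertible in the field, then
\begin{equation}\label{cyclic}
[G:H]\le k(H,c)\,k(G,c),
\end{equation}
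because an orbit of length $o\le k(H,c)$ contributes $[G:H]/o$ to (\ref{clifford}).

The next lemma is close in spirit to the estimates for coprime actions in \cite{Ku} and \cite[\S2]{F}.

\begin{lemma}\label{boundedN}
Let $G$ be solvable, and let $c$ be a complex cocycle with $k(G,c)\le k$. Let $N$ be a minimal normal subgroup such that $\C^c[N]$ has a $G$-invariant one-dimensional module. Then $|N|\le B(k)$, for an integer $B(k)$ depending only on $k$.
\end{lemma}

\begin{proof}
The invariant module identifies $X$ with the $G$-set $V=\Hom(N,\C^*)$, so $|V/G|\le k$. Write $V=V_1\oplus\dots\oplus V_s$, induced from a primitive module $V_1$ of a subgroup $G_1$ of index $s$. The number of non-zero components of a vector is $G$-invariant, so $s<k$. Let $N=N_1\times\dots\times N_s$ be the dual decomposition. By (\ref{subgroup}), the pair $(G_1,N_1)$ satisfies the hypothesis with $k^2$ in place of $k$. We may therefore assume that $V$ is primitive.

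Put $D=C_G(N)$ and $H=G/D$. We recall Suprunenko's description of $H$ \cite{Su}. A maximal abelian normal subgroup $Z$ is cyclic and spans a field $\F_q\subseteq\End(V)$, where $q=p^f$. Its centralizer $H_0$ has index at most $f$. Let $w=\dim_{\F_q}V$, and let $E/Z$ be maximal among the abelian normal subgroups of $H/Z$ inside $H_0/Z$.

The centre of $E$ is $Z$, so the commutator form on $E/Z$ is non-degenerate. Coset representatives are thus linearly independent over $\F_q$, and $[E:Z]\le w^2$. An element of $H_0$ which centralizes $E/Z$ acts on $E$ through $\Hom(E/Z,Z)$, hence as an inner automorphism. Also $C_H(E)=Z$, by maximality and solvability. So $H_0/E$ embeds in $\Aut(E/Z)$, and
$$q^w\le k|H|\le kfq\exp\bigl(O((\log w)^2)\bigr).$$
If $w\ge2$, this bounds $q$ and $w$ in terms of $k$.

Let $w=1$. Then $H_0=Z$ acts freely on $V\setminus\{0\}$, and $q-1\le kf|Z|$. Let $G_0$ be the preimage of $Z$ in $G$. By (\ref{subgroup}), $k(G_0,c)\le kf$. A vector $v\ne0$ has stabilizer $D$ in $G_0$, so $k(D/N,c_v)\le kf$.

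We now pass to characteristic $p$. The class $[c_v]$ inflates to the restriction of $[c]$, and the normal $p$-subgroup $N$ acts trivially on simple modules. By (\ref{modular}),
$$k(D,c^{(p)})=k(D/N,c_v^{(p)})\le kf,\qquad k(G_0,c^{(p)})\le kf .$$
As $G_0/D=Z$ is a cyclic $p'$-group, (\ref{cyclic}) gives $|Z|\le(kf)^2$. Hence $q-1\le(kf)^3$, which bounds $|N|=q$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $F_0(1)=1$ and $F_0(k)=B(k)!\,F_0(k-1)$. We first show, by induction on $|G|$, that $F_0(k)$ has the required property for solvable $G$. Let $N$ be a minimal normal subgroup, and let a simple module of dimension $d$ lie over $x\in X$. With $d'$ as in Section \ref{pre},
$$\frac{d^2}{|G|}=\frac{[G:G_x](\dim x)^2}{|N|}\cdot\frac{d'^{\,2}}{|G_x/N|}.$$
If $G$ is transitive on $X$, the first factor equals $1$ and induction applies.

Otherwise $k(G_x/N,c_x)\le k-1$. Moreover, $X$ is an affine space on which $G$ induces no non-trivial translation. Since $G$ is solvable, Lemma \ref{structure} shows that it has a fixed point. By Lemma \ref{boundedN}, $|N|$ divides $B(k)!$, and induction applies again.

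Now let $G$ be arbitrary, $R=R(G)$ and $I=[G:R]$. By Theorem A, $I\le I(k)$ for some integer $I(k)$. By (\ref{subgroup}), $k(R,c)\le kI(k)$. By Clifford's theorem $d=jd_0$, where $j$ is an integer and $d_0$ is the dimension of a simple $\C^c[R]$-module. Then $d^2/|G|=(j^2/I)(d_0^2/|R|)$, and we may take $F(k)=I(k)!\,F_0(kI(k))$.
\end{proof}

\section{Examples}\label{examples}

Let $G=\Sym_n$, $n\ge5$, with the trivial cocycle. Then $R(G)=1$ and $k$ is the number of partitions of $n$, so $\log k\asymp\sqrt n$. Hence
$$\log\,[G:R(G)]\asymp n\log n\asymp(\log k)^2\log\log3k ,$$
and Theorem A is sharp. Taking the direct product with a group of central type, equipped with a non-degenerate cocycle, changes neither $k$ nor this index. So $|R(G)|$ is not bounded in terms of $k$.

Next, let $Q=\SL_2(q)$ with $q=2^f\ge4$. The quadratic forms on $\F_q^2$ with a given non-zero polar form make up an affine space over an irreducible $\F_2Q$-module $V$. The group $Q$ has only two orbits on it, both with dihedral stabilizers. Thus Proposition \ref{affineorbits} is false for $p=2$. This action does arise in characteristic zero. The formula of \cite{EG} and \cite[\S3.1]{BG} turns the corresponding $1$-cocycle into a $2$-cocycle $c$ on $N\rtimes Q$, where $N=\Hom(V,\C^*)$, and the simple $\C^c[N]$-modules form exactly this affine space. For this reason Theorem \ref{potential} is stated in characteristic $2$.

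\section{Module Categories over Finite Groups}\label{modcat}

Let $\Gamma$ be a finite group. By \cite{O}, every indecomposable semisimple module category over $\mathrm{Rep}(\Gamma)$ is the category of $\C^c[H]$-modules, for a subgroup $H\le\Gamma$ and a class $[c]\in H^2(H,\C^*)$. Its rank is $k(H,c)$. The categories of rank one correspond to the twists for $\Gamma$, which are therefore supported on solvable subgroups \cite{EG}.

Our results extend this to every rank $k$. By Theorem A, the supporting subgroup $H$ has a solvable normal subgroup of index at most $\exp(C(\log k)^2\log\log3k)$. By Theorem B, the vector of Frobenius--Perron dimensions of the simple objects belongs, up to a scalar, to a finite list which depends on $k$ and not on $\Gamma$.

\begin{thebibliography}{BMT}

\bibitem[AG]{AG} J. L. Alperin and D. Gorenstein, A vanishing theorem for cohomology, Proc. Amer. Math. Soc. 32 (1972).

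\bibitem[AsG]{AsG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, J. Algebra 90 (1984).

\bibitem[BPS]{BPS} L. Babai, P. P. P\'alfy and J. Saxl, On the number of $p$-regular elements in finite simple groups, LMS J. Comput. Math. 12 (2009).

\bibitem[BP]{BP} L. Babai and L. Pyber, Permutation groups without exponentially many orbits on the power set, J. Combin. Theory Ser. A 66 (1994).

\bibitem[BMT]{BMT} B. Baumeister, A. Mar\'oti and H. P. Tong-Viet, Finite groups have more conjugacy classes, arXiv:1503.04046.

\bibitem[BG]{BG} N. Ben David and Y. Ginosar, On groups of central type, non-degenerate and bijective cohomology classes, Israel J. Math. 172 (2009).

\bibitem[C]{C} P. J. Cameron, Finite permutation groups and finite simple groups, Bull. London Math. Soc. 13 (1981).

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type I, Publ. Math. IH\'ES 45 (1975).

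\bibitem[D]{D} J. D. Dixon, The Fitting subgroup of a linear solvable group, J. Austral. Math. Soc. 7 (1967).

\bibitem[EG]{EG} P. Etingof and S. Gelaki, The classification of triangular semisimple and cosemisimple Hopf algebras over an algebraically closed field, Internat. Math. Res. Notices (2000).

\bibitem[F]{F} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21, arXiv:2612.02126.

\bibitem[G]{G} R. M. Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983).

\bibitem[H]{H} R. J. Higgs, Groups with two projective characters, Math. Proc. Cambridge Philos. Soc. 103 (1988).

\bibitem[HI]{HI} R. B. Howlett and I. M. Isaacs, On groups of central type, Math. Z. 179 (1982).

\bibitem[HM]{HM} N. N. Hung and A. Mar\'oti, $p$-Regular conjugacy classes and $p$-rational irreducible characters, J. Algebra 607 (2022); arXiv:2004.05194.

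\bibitem[JZ]{JZ} A. Jaikin-Zapirain, On the number of conjugacy classes of finite nilpotent groups, Adv. Math. 227 (2011).

\bibitem[J]{J} G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, Math. Proc. Cambridge Philos. Soc. 94 (1983).

\bibitem[K]{K} G. Karpilovsky, Projective Representations of Finite Groups, Marcel Dekker, 1985.

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.

\bibitem[Ku]{Ku} B. K\"ulshammer, Landau's theorem for $p$-blocks of $p$-solvable groups, J. Reine Angew. Math. 404 (1990).

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974).

\bibitem[L]{L} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, LMS J. Comput. Math. 4 (2001).

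\bibitem[M]{M} A. Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002).

\bibitem[MRS]{MRS} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with five irreducible characters, arXiv:2306.04267.

\bibitem[MN]{MN} A. Moret\'o and H. N. Nguyen, Variations of Landau's theorem for $p$-regular and $p$-singular conjugacy classes, arXiv:1308.0848.

\bibitem[NR]{NR} G. Navarro and N. Rizo, Certain irreducible characters over a normal subgroup, arXiv:1609.00262.

\bibitem[NST]{NST} G. Navarro, B. Sp\"ath and P. H. Tiep, On fully ramified Brauer characters, Adv. Math. 257 (2014).

\bibitem[O]{O} V. Ostrik, Module categories, weak Hopf algebras and modular invariants, Transform. Groups 8 (2003).

\bibitem[Pr]{Pr} A. A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, Math. USSR-Sb. 61 (1988).

\bibitem[Py]{Py} L. Pyber, Finite groups have many conjugacy classes, J. London Math. Soc. 46 (1992).

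\bibitem[Sa]{Sa} B. Sambale, Groups of $p$-central type, arXiv:2305.19955.

\bibitem[St]{St} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963).

\bibitem[Su]{Su} D. A. Suprunenko, Matrix Groups, Amer. Math. Soc., 1976.

\end{thebibliography}

\end{document}
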